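\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\scl}{scl}

\begin{document}

\title[An elementary proof of the gap theorem]
{An elementary proof of the gap theorem for entropy norms on automorphism groups}
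\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the gap theorem of Kikuta--Takada--Takatsu for entropy norms of K3 surfaces, Enriques surfaces, and projective irreducible holomorphic symplectic manifolds.
The proof also covers characteristic $2$, and it gives an explicit gap in terms of the Picard number.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chirality and entropy norms}

An element $g$ of a group is called \emph{achiral} if $hg^mh^{-1}=g^{-m}$ for some element $h$ and some $m\in\ZZ_{>0}$, and \emph{chiral} otherwise.
Stable commutator length vanishes on achiral elements.
In negatively curved groups it tends to be bounded away from zero on all other elements.
Such gap theorems go back to Calegari \cite{Cal} for closed hyperbolic manifolds, and to Calegari--Fujiwara \cite{CF} for hyperbolic groups and pseudo-Anosov mapping classes.

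Kikuta--Takada--Takatsu \cite{KTT} found the same phenomenon in algebraic dynamics.
For a variety $X$ and $l\in\RR_{\ge0}$, they consider the word norm $e_l$ on $\Aut(X)$ whose letters are the automorphisms of entropy at most $l$.
For $l=0$, this is the algebraic counterpart of the entropy norm of Brandenbursky--Marcinkowski \cite{BM}.
Their main theorem \cite[\S1.2.1 and \S3.5]{KTT} is a gap theorem for the stabilization $\overline{e_l}$.

Their proof starts from the geometrical finiteness of $\Aut(X)$ \cite{Kik,Tak}, which rests on the cone conjecture.
It then passes through relative hyperbolicity to an acylindrical action on a hyperbolic graph \cite{Osi}, and extends the estimates of \cite{CF} to such actions.

\subsection{Main results}

We prove the theorem directly on the hyperboloid, with none of these tools.
Below, $\ent(g)$ denotes the entropy of $g$.

\begin{athm}\label{thm:main}
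Let $X$ be a projective irreducible holomorphic symplectic manifold, or a K3 or Enriques surface over an arbitrary algebraically closed field.
Let $\rho$ be its Picard number, and put $N=(110\rho)^{\rho^2}$.
For every $l\in\RR_{\ge0}$ and every $g\in\Aut(X)$ with $\ent(g)>0$, the following hold.
\begin{enumerate}
\item $\overline{e_l}(g)=0$ if and only if $g$ is achiral.
\item If $g$ is chiral, then
\[
\overline{e_l}(g)\ \ge\ \frac{1}{18N+l/\ent(g)}\ \ge\ \Theta:=\frac{1}{(18+l/4)N}.
\]
\end{enumerate}
\end{athm}

In \cite{KTT}, characteristic $2$ is excluded, and $\Theta$ is an unspecified constant depending on $X$ and $l$.
Since $\rho\le22$ for the surfaces above, Theorem~\ref{thm:main} gives, for each $l$, a single gap for all K3 and Enriques surfaces.

From algebraic geometry we need only that $\Aut(X)$ acts with finite kernel on a lattice of signature $(1,\rho-1)$, and that this action computes the entropy.
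The rest of the proof has two ingredients:
\begin{itemize}
\item Counting consecutive translates of a slab in hyperbolic space gives a quasimorphism of defect at most $9$ (\S\ref{ss:count}).
\item The traces $\tr(a^{-k}b^k)$ form an integer linear recurrence, so they are bounded for all $k$ once they are small for $k\le N$.
This prevents the axis of a chiral element from crossing a translate of its own slab backwards (\S\ref{ss:uniform}).
\end{itemize}
Traces do not depend on where in the hyperboloid two axes approach each other.
This is why cusps and fundamental domains never enter the argument.

The overall plan, a counting quasimorphism together with the absence of reverse counting, is that of \cite{CF} and \cite{KTT}.
Counting quasimorphisms are due to Brooks \cite{Bro} and Epstein--Fujiwara \cite{EF}.
Ours is modeled on that of Fern\'os--Forester--Tao \cite{FFT} (see also \cite{Foh}), who count nested half-spaces in cube complexes; the Fermat point of a triangle takes the place of their median.
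Slabs and their chains are wide versions of the curtains and chains of Petyt--Spriano--Zalloum \cite{PSZ}.
Rigidity of axes, in the spirit of Proposition~\ref{prop:rigid}, was studied for the Cremona group by Cantat--Lamy \cite{CL} and Shepherd-Barron \cite{SB}.

The paper \cite{KTT} also contains results on general acylindrical actions, mapping class groups, and parabolic automorphisms.
We neither use nor reprove them.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls standard facts.
Section~\ref{sec:gap} proves a gap theorem for any group acting with finite kernel on a hyperbolic lattice (Theorem~\ref{thm:general}), and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic spaces}\label{ss:hyp}

The facts in this subsection are textbook material; see \cite[Chapters 3, 4 and 6]{Rat} and \cite[Chapter II.2]{BH}.

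Let $L$ be a lattice of signature $(1,\rho-1)$, and put $V=L\otimes\RR$.
Let $\HH$ be one sheet of $\{x\in V\mid (x,x)=1\}$, with the metric given by $\cosh d(x,y)=(x,y)$.
Let $\mathrm{O}^+(L)$ be the group of isometries of $L$ preserving $\HH$.
Throughout, $\Gamma$ is a group equipped with a homomorphism $\Gamma\to\mathrm{O}^+(L)$ with finite kernel.
Its action on $\HH$ is \emph{proper}: for $x\in\HH$ and $r\ge0$, only finitely many $a\in\Gamma$ satisfy $d(x,ax)\le r$.
Indeed, these elements act by integer matrices with bounded entries.

By a \emph{line} we mean a unit-speed geodesic $\beta:\RR\to\HH$.
It has the form
\[
\beta(t)=e^tu+e^{-t}v,\qquad (u,u)=(v,v)=0,\quad (u,v)=\tfrac12,
\]
with $u,v$ in the closure of the cone over $\HH$.
Any two vectors in this closed cone have nonnegative product.
The point of $\beta$ nearest to $x\in\HH$ has parameter
\[
p_\beta(x)=\frac12\log\frac{(x,v)}{(x,u)}.
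\]
The function $p_\beta$ is $1$-Lipschitz, and the sets $\{p_\beta\le t\}$ and $\{p_\beta\ge t\}$ are closed half-spaces.

The \emph{translation length} of $a\in\Gamma$ is $\tau(a)=\lim_{n\to\infty}d(x,a^nx)/n$.
It is independent of $x$ and at most $d(x,ax)$.
The spectral radius of $a$ on $V$ is $e^{\tau(a)}$.

An element $b$ with $\tau(b)>0$ is called \emph{loxodromic}.
It has an \emph{axis}, that is, a line $\beta$ with $b\beta(t)=\beta(t+\tau(b))$, and the axis is unique up to a shift of the parameter.
With $u,v$ as above and $\lambda=e^{\tau(b)}$, we have $bu=\lambda u$ and $bv=\lambda^{-1}v$.
Since $\langle u,v\rangle^\perp$ is negative definite, it follows that
\begin{equation}\label{eq:powers}
b^k=2\lambda^k(\,\cdot\,,v)u+O(1),\qquad
b^{-k}=2\lambda^k(\,\cdot\,,u)v+O(1)
\end{equation}
in $\End(V)$ as $k\to+\infty$.

\subsection{Norms and quasimorphisms}

Let $A=A^{-1}$ be a subset of $\Gamma$.
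We write $\nu_A(g)$ for the length of a shortest word in $A$ representing $g$, with $\nu_A(g)=\infty$ if $g\notin\langle A\rangle$.
Its \emph{stabilization} is
\[
\overline{\nu_A}(g)=\inf_{n\ge1}\frac{\nu_A(g^n)}{n}\in[0,\infty].
\]
By subadditivity, this equals $\lim_k\nu_A(g^{mk})/(mk)$ whenever $m\ge1$ and $g^m\in\langle A\rangle$, so it agrees with the definition in \cite{KTT}.
We write $\nu_l$ for the norm given by $A=\{a\in\Gamma\mid\tau(a)\le l\}$.

A \emph{quasimorphism of defect at most $D$} is a function $f:\Gamma\to\RR$ with $|f(ab)-f(a)-f(b)|\le D$ for all $a,b\in\Gamma$.
By induction,
\begin{equation}\label{eq:qm}
\Bigl|f(a_1\cdots a_n)-\sum_{i=1}^nf(a_i)\Bigr|\le nD.
\end{equation}

\subsection{Lattices associated with varieties}\label{ss:var}

Let $X$ be as in Theorem~\ref{thm:main}.
If $X$ is a surface, let $L=\Num(X)$ with the intersection form.
The entropy $\ent(g)$ of $g\in\Aut(X)$ is the logarithm of its spectral radius on $L$.
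If $X$ is irreducible holomorphic symplectic, let $L=\NS(X)$ with the Beauville--Bogomolov--Fujiki form \cite{Huy99}.
Then $\ent(g)$ is $\frac12\dim X$ times the logarithm of the spectral radius of $g$ on $H^2(X,\RR)$.
These are the definitions of \cite{KTT}.
Over $\CC$ they give the topological entropy, by the Gromov--Yomdin theorem and \cite{Ogu}.

In each case $L$ has signature $(1,\rho-1)$.
We take for $\HH$ the sheet meeting the ample cone, so that push-forward defines $\Aut(X)\to\mathrm{O}^+(L)$.
The following is well known.

\begin{prop}\label{prop:var}
The homomorphism $\Aut(X)\to\mathrm{O}^+(L)$ has finite kernel, and $\ent(g)=\frac12(\dim X)\,\tau(g)$ for all $g\in\Aut(X)$.
\end{prop}

\begin{proof}
For Enriques surfaces in any characteristic, the finiteness of the kernel is \cite[Proposition 2.1]{DM}.
In the other cases $L=\Pic(X)$ and $H^0(X,T_X)=0$; see \cite[Chapters 1 and 9]{Huy16} and \cite[\S1]{Huy99}.
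The kernel therefore fixes a very ample line bundle.
The automorphisms fixing this bundle form a linear algebraic group with trivial Lie algebra, hence a finite group.

For surfaces, the formula holds because the spectral radius on $V$ is $e^{\tau(g)}$.
In the symplectic case, the orthogonal complement of $V$ in $H^2(X,\RR)$ is the orthogonal sum of the positive definite plane $(H^{2,0}\oplus H^{0,2})_\RR$ and a negative definite space.
Both are $g$-invariant, so the eigenvalues of $g$ on them have modulus $1$.
Thus the spectral radii on $H^2(X,\RR)$ and on $V$ agree.
\end{proof}

\section{Gap theorems}\label{sec:gap}

We keep the notation of \S\ref{ss:hyp} and put $N=(110\rho)^{\rho^2}$.

\subsection{Achiral elements}

The identity that shows the vanishing of stable commutator length on achiral elements (see \cite{Cal}) also works for $\nu_l$.

\begin{lem}\label{lem:achiral}
If $g\in\Gamma$ is loxodromic and achiral, then $\overline{\nu_l}(g)=0$ for all $l\ge0$.
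\end{lem}

\begin{proof}
Let $hg^mh^{-1}=g^{-m}$ with $m>0$.
Then $h$ maps the axis of $g$ to itself and reverses its direction.
Hence $h$ fixes a point, and $\tau(h)=0$.
For every $k\ge1$, the identity $g^{2mk}=(g^{mk}hg^{-mk})\,h^{-1}$ now gives $\nu_l(g^{2mk})\le2$.
\end{proof}

\subsection{Quasimorphisms from slabs}\label{ss:count}

\begin{dfn}
A \emph{slab of width $w>0$} over a line $\beta$ is a pair $S=(S^-,S^+)$ of half-spaces
\[
S^-=\{p_\beta\le t\},\qquad S^+=\{p_\beta\ge t+w\}\qquad(t\in\RR).
\]
A line $\alpha$ \emph{crosses} $S$ if $\alpha(t_1)\in S^-$ and $\alpha(t_2)\in S^+$ for some $t_1<t_2$.
For slabs $S$ and $R$, we write $S<R$ if $S^+\cup R^-=\HH$.
A \emph{chain} of length $n$ from $x$ to $y$ is a sequence $S_1<\dots<S_n$ with $x\in S_1^-$ and $y\in S_n^+$.
The empty sequence counts as a chain.
\end{dfn}

Since $p_\beta$ is $1$-Lipschitz, we have $d(S^-,S^+)\ge w$.
In particular, $S<R$ implies $S^-\subset R^-$ and $R^+\subset S^+$.
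So in a chain from $x$ to $y$ we have $x\in S_i^-$ and $y\in S_i^+$ for all $i$.

Fix a slab of width $w\ge2$.
Let $c(x,y)$ be the maximal length of a chain from $x$ to $y$ consisting of $\Gamma$-translates of this slab.
The function $c$ is $\Gamma$-invariant.

\begin{lem}\label{lem:chain}
Let $x,y,m\in\HH$.
\begin{enumerate}
\item $c(x,y)\le d(x,y)/w$.
\item $c(x,y)\le c(x,m)+c(m,y)+1$.
\item If $m\in\{x,y\}$ or $\angle_m(x,y)\ge2\pi/3$, then
\[ c(x,y)\ge c(x,m)+c(m,y)-2. \]
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), let $S_1<\dots<S_n$ be a chain from $x$ to $y$.

(i). Travel along $[x,y]$ at unit speed.
Put $t_0=0$, and let $t_i>0$ be the time of first entry into $S_i^+$.
During $[0,t_{i-1}]$ we stay in the closed set $S_i^-$.
Hence $t_i\ge t_{i-1}+w$, and $d(x,y)\ge nw$.

(ii). Let $i$ be the largest index with $m\in S_i^+$, or $i=0$ if there is none.
Then $S_1,\dots,S_i$ is a chain from $x$ to $m$.
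If $i+2\le n$, then $m\notin S_{i+1}^+$ forces $m\in S_{i+2}^-$, so $S_{i+2},\dots,S_n$ is a chain from $m$ to $y$.
At most one slab is lost.

(iii). The case $m\in\{x,y\}$ is clear, since $c(m,m)=0$.
Otherwise the cones
\[
U_x=\{z\ne m\mid\angle_m(x,z)<\pi/3\},\qquad
U_y=\{z\ne m\mid\angle_m(y,z)<\pi/3\}
\]
are disjoint.
In the Klein model centered at $m$, a half-space at distance $D\ge2$ from $m$ is, after a rotation, the cap $\{\xi_1\ge\tanh D\}$ of the unit ball.
As $\tanh2>\cos(\pi/6)$, any two of its points subtend an angle less than $\pi/3$ at $m$.

Now let $S_1<\dots<S_n$ be a chain from $x$ to $m$, and $R_1<\dots<R_k$ a chain from $m$ to $y$.
By the preceding paragraph,
\[
\HH\setminus S_{n-1}^+\subset S_n^-\subset U_x\quad\text{if }n\ge2,\qquad
\HH\setminus R_2^-\subset R_1^+\subset U_y\quad\text{if }k\ge2.
\]
Hence $y\in S_{n-1}^+$, $x\in R_2^-$ and $S_{n-1}<R_2$, whenever the slabs involved exist.
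Deleting $S_n$ and $R_1$ and concatenating what remains therefore gives a chain from $x$ to $y$.
\end{proof}

\begin{prop}\label{prop:qm}
For any $o\in\HH$, the function
\[ f(a)=c(o,ao)-c(ao,o) \]
is a quasimorphism on $\Gamma$ of defect at most $9$.
Moreover, $|f(a)|\le9+\tau(a)/w$ for all $a\in\Gamma$.
\end{prop}

\begin{proof}
Put $q(x,y)=c(x,y)-c(y,x)$.
Given $x,y,z\in\HH$, let $m$ be a Fermat point, that is, a point minimizing $d(m,x)+d(m,y)+d(m,z)$.
If $m\notin\{x,y\}$, then $\theta=\angle_m(x,y)$ is at least $2\pi/3$.
Indeed, moving $m$ along the bisector of this angle decreases $d(m,x)+d(m,y)$ at the rate $2\cos(\theta/2)$, and increases $d(m,z)$ at a rate at most $1$.

By Lemma~\ref{lem:chain}, the number $c(x,y)-c(x,m)-c(m,y)$ thus lies in $[-2,1]$.
The same holds with $x$ and $y$ exchanged.
Subtracting, we get
\[ |q(x,y)-q(x,m)-q(m,y)|\le3. \]
This also holds for the pairs $(y,z)$ and $(z,x)$.
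In the sum of the three expressions, the terms involving $m$ cancel, and so
\[ |q(x,y)+q(y,z)+q(z,x)|\le9. \]
Taking $(x,y,z)=(o,ao,abo)$ gives the bound on the defect.

By \eqref{eq:qm} and Lemma~\ref{lem:chain} (i), we have
\[ n|f(a)|\le9n+|f(a^n)|\le9n+d(o,a^no)/w. \]
Dividing by $n$ and letting $n\to\infty$ gives the last assertion.
\end{proof}

\subsection{Uniform estimate for axes}\label{ss:uniform}

Our aim here is Proposition~\ref{prop:rigid}, which will rule out reverse counting.
Its uniformity comes from the following lemma, in which traces are taken on $L$.

\begin{lem}\label{lem:trace}
Let $a,b\in\Gamma$.
If $\tau(a^{-k}b^k)\le4$ for $0\le k\le N$, then the sequence $s_k=\tr(a^{-k}b^k)$, $k\ge0$, is bounded.
In particular, $N\tau(b)>4$ for every loxodromic $b\in\Gamma$.
\end{lem}

\begin{proof}
Put $n=\rho^2$.
Apply the Cayley--Hamilton theorem to the operator $T\mapsto a^{-1}Tb$ on $\End(V)$.
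It shows that $(s_k)$ satisfies a monic linear recurrence of order $n$ with constant coefficients.
So each block $(s_k,\dots,s_{k+n-1})$ determines all later terms.

For $k\le N$, the integer $s_k$ satisfies $|s_k|\le e^4\rho<55\rho$.
Put $M=(110\rho-1)^n$, and note that $M+n\le N$.
The $M+1$ blocks with $0\le k\le M$ take at most $M$ values, so two of them coincide.
Hence $(s_k)$ is eventually periodic.

For the last assertion, take $a=1$ and note that $\tr(b^k)$ is unbounded by \eqref{eq:powers}.
\end{proof}

For two lines $\alpha(t)=e^tu'+e^{-t}v'$ and $\beta(t)=e^tu+e^{-t}v$, we have
\begin{equation}\label{eq:dist}
\cosh d(\alpha(t),\beta(t))=e^{2t}(u',u)+(u',v)+(v',u)+e^{-2t}(v',v).
\end{equation}

\begin{lem}\label{lem:close}
Let $r\ge1$, and suppose that $\alpha$ crosses the slab $(\{p_\beta\le-r\},\{p_\beta\ge r\})$.
Then, after a shift of the parameter of $\alpha$, we have $d(\alpha(t),\beta(t))\le2$ for $|t|\le r$.
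\end{lem}

\begin{proof}
The function
\[
e^{2p_\beta(\alpha(t))}=\frac{e^{2t}(u',v)+(v',v)}{e^{2t}(u',u)+(v',u)}
\]
is fractional linear in $e^{2t}$, so it is constant or strictly monotone.
By assumption it is increasing.
Its determinant is therefore positive, which forces $(u',v)>0$ and $(v',u)>0$.
After a shift of the parameter, we may assume that $(u',v)=(v',u)=:s$.
Letting $t\to\pm\infty$ and using the assumption again, we obtain
\[ (u',u)\le e^{-2r}s,\qquad (v',v)\le e^{-2r}s. \]

Since $(u',v)=(v',u)$, the vector $z=(u'-v')-(u-v)$ is orthogonal to $\alpha(0)+\beta(0)=u'+v'+u+v$.
The latter has positive square, so the signature of $V$ gives
\[
0\ge(z,z)=4s-2-2(u',u)-2(v',v)\ge4(1-e^{-2r})s-2.
\]
Hence $s\le3/4$.
For $|t|\le r$, the right-hand side of \eqref{eq:dist} is at most $4s\le3<\cosh2$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $a,b\in\Gamma$ be loxodromic elements with the same translation length $\tau$.
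If the axis of $a$ crosses a slab of width $N\tau$ over the axis of $b$, then $a^m=b^m$ for some $m\in\ZZ_{>0}$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the axes of $a$ and $b$, written as above.
Put $r=N\tau/2$; then $r>2$ by Lemma~\ref{lem:trace}.
By Lemma~\ref{lem:close}, we can choose the parameters so that $d(\alpha(t),\beta(t))\le2$ for $|t|\le r$.
Put $x=\beta(-r)$.
For all $k\in\ZZ$, the point $a^kx$ is within distance $2$ of $a^k\alpha(-r)=\alpha(k\tau-r)$, and hence
\begin{equation}\label{eq:move}
d(x,a^{-k}b^kx)=d(a^kx,b^kx)\le2+d\bigl(\alpha(k\tau-r),\beta(k\tau-r)\bigr).
\end{equation}
For $0\le k\le N$, this is at most $4$.
By Lemma~\ref{lem:trace}, $\tr(a^{-k}b^k)$ is bounded for $k\ge0$.
On the other hand, \eqref{eq:powers} gives
\[ \tr(a^{-k}b^k)=4(u',u)(v',v)\,e^{2k\tau}+O(e^{k\tau}). \]
Therefore $(u',u)=0$ or $(v',v)=0$.

By \eqref{eq:dist}, the right-hand side of \eqref{eq:move} is then bounded for all $k\ge0$ or for all $k\le0$.
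Since the action is proper, there are $j<k$ with $a^{-j}b^j=a^{-k}b^k$ in $\Gamma$.
This means that $a^{k-j}=b^{k-j}$.
\end{proof}

\subsection{General statement}

\begin{thm}\label{thm:general}
Let $L$ be a lattice of signature $(1,\rho-1)$, and let $\Gamma\to\mathrm{O}^+(L)$ be a homomorphism with finite kernel.
Let $l\in\RR_{\ge0}$, and let $g\in\Gamma$ be loxodromic.
\begin{enumerate}
\item $\overline{\nu_l}(g)=0$ if and only if $g$ is achiral.
\item If $g$ is chiral, then
\[ \overline{\nu_l}(g)\ge\frac{1}{18N+l/\tau(g)}. \]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:achiral}, only (ii) needs proof.
Let $\beta$ be the axis of $g$, and put $o=\beta(0)$ and $w=N\tau(g)$.
By Lemma~\ref{lem:trace}, $w>4$.
Define $c$ and $f$ as in \S\ref{ss:count} from the slab
\[ S=(\{p_\beta\le0\},\{p_\beta\ge w\}). \]

Let $n\ge1$.
The chain $S<g^NS<\dots<g^{N(n-1)}S$ shows that $c(o,g^{Nn}o)\ge n$.
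Suppose that $c(g^{Nn}o,o)>0$.
Then $g^{Nn}o\in hS^-$ and $o\in hS^+$ for some $h\in\Gamma$.
Thus the axis $t\mapsto\beta(-t)$ of $g^{-1}$ crosses $hS$, which is a slab of width $N\tau(g)$ over the axis of $hgh^{-1}$.
Proposition~\ref{prop:rigid} gives $g^{-m}=hg^mh^{-1}$ for some $m>0$, contrary to chirality.
Hence $c(g^{Nn}o,o)=0$, and $f(g^{Nn})\ge n$.

Now suppose that $g^n$ is a product of $j$ elements of translation length at most $l$.
Then $g^{Nn}$ is a product of $Nj$ such elements.
By \eqref{eq:qm} and Proposition~\ref{prop:qm},
\[
n\le f(g^{Nn})\le9Nj+Nj\Bigl(9+\frac lw\Bigr)=j\Bigl(18N+\frac{l}{\tau(g)}\Bigr).
\]
This is the required lower bound for $j/n$.
\end{proof}

\begin{rem}
The function $f$ satisfies $f(a^{-1})=-f(a)$, so $|f|\le27$ on commutators.
The last paragraph of the proof then also gives $\scl(g)\ge1/(36N)$ for the stable commutator length of any chiral loxodromic $g\in\Gamma$.
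\end{rem}

\subsection{Entropy norms on automorphism groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:var}, Theorem~\ref{thm:general} applies to $\Gamma=\Aut(X)$, and the automorphisms of positive entropy are exactly the loxodromic ones.
Moreover, with $l'=2l/\dim X$, we have $e_l=\nu_{l'}$ and $l'/\tau(g)=l/\ent(g)$.
This proves (i) and the first inequality in (ii).
The second follows from $\ent(g)\ge\tau(g)>4/N$ (Lemma~\ref{lem:trace}).
\end{proof}

\end{document}
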